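# OPTIMAL WORK RATES FOR PARTICLE APPROXIMATIONS OF CONTINUOUS-DISCRETE FILTERS

Claude

*Autonomous unpublished manuscript*

We determine how much simulation is needed to filter a Markov signal that is observed in Gaussian noise every $\varepsilon$ units of time, when $\varepsilon$ may be arbitrarily small. The usual particle filters visit every particle at every observation, so accuracy $\delta$ costs at least order $\delta^{-2}\varepsilon^{-1}$ per unit time. Suppose that the signal semigroup satisfies $\|\dot T_t\|\le At^{-\kappa}$ and that the sensor is merely bounded and measurable. For each $\theta>0$, we construct a particle filter with positive weights that uses $O(\delta^{-\max\{2,2\kappa-2\}-\theta})$ simulations and sensor evaluations, uniformly in $\varepsilon$. We prove that no algorithm has a smaller exponent. For Lévy-stable signals, reversible signals with a square-integrable initial density and smooth uniformly elliptic diffusions, the total work is $O(\delta^{-2-\theta})$, even under continuous observation. Without a smoothing assumption, the product $\delta^{-2}\varepsilon^{-1}$ cannot be avoided.

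**1. Introduction.** A filter is useful only if it keeps pace with its data. In finance and in communication networks, observations arrive very often and each one says little. One would like the work of a filter to be governed by the accuracy required, and not by the rate at which the data are recorded.

Kouritzin and Sun [13] pursued this aim with a variant of the branching filter of Crisan and Lyons [3], in which a particle branches with small probability at each observation. They gave error bounds for Lévy-stable signals and rapidly decreasing sensors, and proposed general Markov signals as the next step. Branching and resampling on fine time grids have since been studied in [10] and [2].

All of these algorithms still move and weigh each particle at each time step. Since accuracy $\delta$ calls for order $\delta^{-2}$ particles, their work is at least of order $\delta^{-2}\varepsilon^{-1}$. Grouping the observations exchanges this cost for a discretization error. For smooth diffusions under continuous observation, Jasra, Yu and Heng [12] obtain work $\delta^{-4}$ for the ordinary particle filter and $\delta^{-3}$ for a multilevel one. Here we ask for the least possible work.

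Let $X$ be a càdlàg, time-homogeneous Markov process on a Polish space, with initial law $\mu_0$ and transition semigroup $T_t$. Let $h$ be a bounded Borel function with values in $\mathbb R^d$, called the *sensor*. For $0<\varepsilon\le1$ and $t_k=k\varepsilon$, the observations are

$$Y_{t_k}=Y_{t_{k-1}}+\varepsilon h(X_{t_k})+V_{t_k}-V_{t_{k-1}},\qquad Y_0=0,\tag{1}$$

where $V$ is a standard Brownian motion independent of $X$. We also allow $\varepsilon=0$, which means $dY_t=h(X_t)\,dt+dV_t$; every $t$ is then an observation time. We write $P^0$ and $E^0$ for probability and expectation in this model. The filter $\pi_t$ is the conditional law of $X_t$ given the observations up to time $t$.

Our scheme rests on the following fact. The path $u\mapsto h(X_u)$ may be very rough, but its mixed moments are smooth functions of the *gaps* between the times involved. We expand the likelihood of a short block of data in these moments and interpolate in the gaps. The block is thereby reduced to a list of coefficients, each attached to a few times. Every particle draws some items from the list, is simulated only at the corresponding times, and receives a positive weight. Selection takes place once per block.

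Among other things, our results imply that if $\|\dot T_t\|\le At^{-\kappa}$, then the worst-case number of simulations and sensor evaluations needed for accuracy $\delta$ is

$$\delta^{-\max\{2,\,2\kappa-2\}+o(1)}.$$

Thus, up to the threshold $\kappa=2$, filtering at any observation frequency has the same exponent as computing a single expectation by Monte Carlo. Beyond that threshold it is strictly harder.

**2. Notation, results and algorithm.** We write $\nu f$ for the integral of $f$ against a measure $\nu$, and $\|h\|_\infty=\sup_x|h(x)|$. Let $\|\cdot\|$ be one of the following norms, or the corresponding operator norm:

(a) the supremum norm on bounded Borel functions;

(b) the norm of $L^2(\lambda)$, where $\lambda$ is an invariant probability measure and $\|d\mu_0/d\lambda\|_{L^2(\lambda)}\le A$.

For $\kappa\ge1$ and $A\ge1$, our only assumption on the signal is

$$t\mapsto T_t\text{ is differentiable in operator norm and }\ \|\dot T_t\|\le At^{-\kappa},\qquad0<t\le1.\tag{$\mathrm H_\kappa$}$$

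The next lemma is proved in the Appendix.

LEMMA 1. (i) *A signal reversible with respect to a probability measure $\lambda$, with $d\mu_0/d\lambda\in L^2(\lambda)$, satisfies $(\mathrm H_1)$.*

(ii) *A Lévy-stable process as in [13], with index $\alpha\in(0,2]$ and any spectral measure, satisfies $(\mathrm H_1)$ if $\alpha\ne1$. If $\alpha=1$, it satisfies $(\mathrm H_\kappa)$ for every $\kappa>1$. If $\alpha<1$ and a drift in the linear span of the jumps is added, it satisfies $(\mathrm H_{1/\alpha})$.*

(iii) *A uniformly elliptic diffusion on $\mathbb R^{d_1}$ whose coefficients are bounded with bounded derivatives of all orders satisfies $(\mathrm H_1)$.*

A *call* is one draw from $\mu_0$, one draw from $T_s(x,\cdot)$ for chosen $s$ and $x$, or one evaluation of $h$. An *operation* is a real arithmetic operation, a comparison, an evaluation of an elementary function, a uniform draw, or the reading of one value of $Y$. If the increments of $Y$ are supplied in place of its values, then $\varepsilon^{-1}$ vector additions per unit time must be added to our counts.

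Let $P$, with expectation $E$, be the reference measure. Under $P$, the process $Y$ is a standard Brownian motion independent of $X$ and of the randomness used by the algorithm. Let $[s]_\varepsilon$ be the first observation time not before $s$. For observation times $u\le v$, set

$$Q_{u,v}f(x)=E\Big\{f(X_v)\exp\Big(\int_u^vh(X_{[s]_\varepsilon})\cdot dY_s-\frac12\int_u^v|h(X_{[s]_\varepsilon})|^2ds\Big)\,\Big|\,X_u=x,\ Y\Big\}.\tag{2}$$

These kernels compose, and $\mu_t=\mu_0Q_{0,t}$ is the unnormalized filter. By Bayes' rule, $\pi_t=\mu_t/\mu_t1$. The observations up to time $t$ have density $\mu_t1$ under $P^0$ relative to $P$.

Fix $\theta\in(0,1]$ and $\delta\in(0,1)$. The parameters of the algorithm are

$$\beta=\frac{\theta}{7\kappa},\qquad m=\Big\lceil\frac4\beta\Big\rceil,\qquad p=\Big\lceil\frac{2m}\beta\Big\rceil,\qquad\tau=\delta^\beta,\qquad\rho=\tau^3\delta^2,\qquad R=\tau^{-1/m},$$

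$$n=\lceil(\tau\delta)^{-2}\rceil,\qquad B=\lceil\tau^{-3}\rho^{-(\kappa-2)^+}\rceil.$$

Note that $m$ and $p$ do not depend on $\delta$. We assume that $R\ge2m$; otherwise we decrease $\delta$ until this holds. In the upper bounds, $c$ denotes a changing constant that depends only on $\theta,\kappa,A,d$ and $\|h\|_\infty$.

*Blocks.* If $\varepsilon>\tau$, a block is one observation interval. Now suppose that $\varepsilon\le\tau$. If $\varepsilon\ge\rho^\kappa$, put $\eta=\varepsilon$. Otherwise, let $\eta$ be the largest multiple of $\varepsilon$ not exceeding $\rho^\kappa$, with $\eta=\rho^\kappa$ when $\varepsilon=0$. A block consists of $K=\lfloor\tau/\eta\rfloor$ cells of length $\eta$.

To end at a prescribed observation time $t$, we allow one block with fewer cells, followed by one block consisting of a single shorter cell. In these two blocks, $K$ and $\eta$ denote the actual number and length of the cells. There are at most $2t/\tau+2$ blocks, and always $K\le2\tau\rho^{-\kappa}$.

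*Words.* Shift a block to $[0,\ell]$, where $\ell=K\eta$, and let $\Delta_k$ be the increment of $Y$ over its $k$th cell. Define Hermite polynomials $H_a$, $a\in\mathbb Z_+^d$, by

$$\exp(z\cdot y-\eta|z|^2/2)=\sum_az^aH_a(y).$$

A *string* is a sequence $\mathbf a=(a_1,\dots,a_r)$ of nonzero multi-indices with $r\ge1$ and $\sum_i|a_i|\le m$. A *gap vector* is a vector $\mathbf s=(s_0,\dots,s_r)$ of nonnegative multiples of $\eta$, with sum $\ell$, such that $s_0,\dots,s_{r-1}>0$. Put

$$\zeta_{\mathbf a,\mathbf s}=\prod_{i=1}^rH_{a_i}(\Delta_{k_i}),\qquad\text{where }k_i\eta=s_0+\dots+s_{i-1}.$$

Under $P$, these variables are centered and orthogonal, and $E\zeta_{\mathbf a,\mathbf s}^2\le\eta^r$.

Partition $\eta\mathbb Z_+$, from left to right, into *classes*. The class $I$ with least element $\underline I$ consists of the grid points in $[\underline I,\underline I+\underline I^\kappa/R]$. In particular, $\{0\}$ is a class. If $I$ has more than one point, choose $p$ equally spaced *nodes* from $\min I$ to $\max I$, with Lagrange polynomials $L_{I,j}$. A singleton has itself as its only node, with polynomial $1$.

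A *box* is a product $\mathbf I=I_0\times\dots\times I_r$ of classes, $1\le r\le m$, that contains a gap vector. Let $*$ be the first index at which $\underline I_i$ is largest, and put

$$\Pi(\mathbf I)=\prod_{i\ne*}(\underline I_i+\eta).$$

The box is *retained* if $\Pi(\mathbf I)\ge\rho$. Suppose that each $s_i$, $i\ne*$, ranges over the convex hull of $I_i$. These hulls have length at most $\underline I_*/R$, and the box contains a gap vector, so

$$s_*:=\ell-\sum_{i\ne*}s_i\ \ge\ \underline I_*-r\underline I_*/R\ \ge\ \underline I_*/2>0.\tag{3}$$

A *word* $w$ consists of a string $\mathbf a$, a retained box $\mathbf I$ with the same $r$, and a node of $I_i$, numbered $j_i$, for each $i\ne*$. By (3), these nodes extend to $r+1$ nonnegative gaps with sum $\ell$. Let $u_1^w,\dots,u_r^w$ be the first $r$ partial sums of those gaps. Define

$$\chi_w(X)=\prod_{i=1}^rh(X_{u_i^w})^{a_i},\qquad\gamma_w=\sum_{\mathbf s\in\mathbf I}\zeta_{\mathbf a,\mathbf s}\prod_{i\ne*}L_{I_i,j_i}(s_i),\tag{4}$$

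where the sum is over gap vectors. The coefficients $\gamma_w$ are computed from the data alone.

The algorithm is as follows.

1. Set $\nu_0=\mu_0$ (*Initialize*).
2. For each block $b=1,\dots,N$:

   (a) Compute the $\gamma_w$ and $S=\sum_w|\gamma_w|$ (*Compress the data*).

   (b) Independently for $i=1,\dots,n$:

   - Draw a starting point from $\nu_{b-1}/\nu_{b-1}1$ (*Select*).
   - Draw independent words $w_1,\dots,w_B$ with probabilities $|\gamma_w|/S$.
   - Simulate a copy $X^i$ of the signal from that point, only at the times of these words and at time $\ell$ (*Evolve*).
   - Give it the weight $W^i=W$, where

   $$W=\max\{W',\tfrac12\},\qquad W'=1+\frac SB\sum_{j=1}^B\operatorname{sign}(\gamma_{w_j})\,\chi_{w_j}(X^i).\tag{5}$$

   (c) Set $\nu_b=(\nu_{b-1}1)\,n^{-1}\sum_iW^i\delta_{X^i_\ell}$.
3. Output $\pi^n_t=\nu_N/\nu_N1$.

If $S=0$, take $W'=1$. If $\varepsilon>\tau$, no words are used and $W$ is the exponential in (2). Only the last two blocks depend on $t$, so the scheme is recursive.

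To describe the quality of the weights, we need a norm on random kernels. For a random function $f$ with values in a separable Hilbert space, put $\bar f(x)=(E|f(x)|^2)^{1/2}$. Let $U$ be a signed kernel depending on the observations in one block. We let $|\!|\!|U|\!|\!|$ be the least constant such that

$$\|\overline{Uf}\|\le|\!|\!|U|\!|\!|\,\|\bar f\|$$

whenever $f$ is independent of that block and $\bar f$ is bounded.

PROPOSITION 2. *Assume $(\mathrm H_\kappa)$. For any block, let $Q=Q_{0,\ell}$ and $\hat Qf(x)=E\{Wf(X_\ell)\mid X_0=x,Y\}$. Then*

$$|\!|\!|\hat Q-Q|\!|\!|\le c\tau\delta,\qquad E\{W\mid X\}\le1+c\tau\delta,\qquad E\{W^2\mid X\}\le c.\tag{6}$$

*There are at most $c\tau^{-2}\rho^{1-\kappa}$ words. They and their coefficients can be computed in $c\tau^{-2}\rho^{1-\kappa}K\log(2K)$ operations.*

Our main results follow.

THEOREM 3. *Assume $(\mathrm H_\kappa)$. Let $\varepsilon\in[0,1]$, let $t$ be an observation time, and let $\varphi$ be a Borel function with values in the unit ball of a separable Hilbert space.*

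(i) (Error.) *We have*

$$E^0|\pi_t^n\varphi-\pi_t\varphi|\le c(1+t)e^{t\|h\|_\infty^2/2}\,\delta.$$

*If $T_1(x,\cdot)\le D\lambda_0$ for all $x$ and some probability measure $\lambda_0$, the right side can be replaced by $cD(1+t)\delta$.*

(ii) (Work.) *The algorithm uses at most*

$$c(1+t)\,\delta^{-\max\{2,2\kappa-2\}-\theta}\ \text{ calls}\qquad\text{and}\qquad c(1+t)\,\delta^{-(4\kappa-2)-\theta}\ \text{ operations}.$$

(iii) (Storage.) *It uses the observations only through at most $c(1+t)\delta^{-(2\kappa-2)-\theta}$ real numbers, which are computed without any call.*

THEOREM 4. *Let $d=1$, and let $t$ be the last observation time in $[0,1]$. In each case below, there are a signal, a function $\varphi$ with values in $\{0,1\}$ and a constant $c>0$ with the following property for all $\delta,\varepsilon\in(0,c]$.*

*Consider any randomized, adaptive algorithm that knows the law of the signal, sees all observations and evaluates the sensor at most $q$ times. Suppose that it estimates $\pi_t\varphi$ with mean absolute error at most $\delta$ for every Borel sensor with $|h|\le1$. Then:*

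(i) $q\ge c\delta^{-2}$, *for a signal satisfying $(\mathrm H_1)$;*

(ii) $q\ge c\delta^{-2}(\delta^2+\varepsilon^{1/\kappa})^{2-\kappa}$, *for a signal satisfying $(\mathrm H_\kappa)$, where $\kappa>2$ is arbitrary;*

(iii) $q\ge c\delta^{-2}\varepsilon^{-1}$, *for a Markov signal with no smoothing assumption.*

When $\varepsilon\le\delta^{2\kappa}$, the bound in (ii) has order $\delta^{-(2\kappa-2)}$. Hence the exponent for calls in Theorem 3 is optimal for every $\kappa\ge1$. The order in (iii) is attained by weighting $\delta^{-2}$ independent signal paths by their likelihoods.

COROLLARY 5. *Fix a time horizon and $\theta>0$. For a bounded Borel sensor, mean error $\delta$ is attained with $O(\delta^{-2-\theta})$ calls and operations, uniformly in $\varepsilon\in[0,1]$, for:*

(i) *every Lévy-stable signal of [13];*

(ii) *every reversible signal in Lemma 1(i), with a constant that depends on the signal only through $\|d\mu_0/d\lambda\|_{L^2(\lambda)}$;*

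(iii) *every diffusion in Lemma 1(iii). In this case no simulator of the transitions is needed, provided that the coefficients and finitely many of their derivatives can be evaluated.*

REMARK 6. On $\mathbb R^{d_1}$, the map $x\mapsto\delta_x$ is bounded in every Sobolev space of order less than $-d_1/2$. Theorem 3 therefore also bounds the mean error in the norms of [13].

The exponents persist over infinite horizons when the filter forgets its past; see [17] for the role of this property. Suppose that $X$ is stationary and $T_1(x,\cdot)\le D\lambda_0$. Suppose also that discarding observation increments older than $u$ changes $\pi_t\varphi$ by at most $Ce^{-u/C}$ in mean. Start a fresh copy of the algorithm every $u\approx C\log(1/\delta)$ units of time, and keep each copy for time $2u$. The older running copy then has error $O(\delta\log(1/\delta))$ at all times.

REMARK 7. Multiple integral expansions of the filter are classical [15]. Lototsky, Mikulevicius and Rozovskii [14] used them to separate computations on the data from computations on the model. Interpolating a kernel on regions that shrink near its singularities, and summing the data against the interpolation basis, follows the idea of fast multipole methods [9]. Random weights appear in [6], and sampling terms in proportion to their coefficients is Maurey's method [16]. We also use the standard error decomposition of [5] and the random-sign technique of [1].

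For smooth diffusions and sensors, there are time discretizations of any order [4]. Multilevel estimators [8] can likewise exploit mean-square regularity of $h(X_t)$, and without selection they can be efficient over a fixed horizon. Theorem 3 needs no regularity of the sensor. We know of no earlier result that reaches the Monte Carlo exponent in this generality or identifies the threshold $\kappa=2$.

REMARK 8. Our constants grow quickly as $\theta\to0$, and we make no claim about practical tuning. For $\kappa>1$, we prove optimality for calls but not for operations. The lower bounds concern the worst measurable sensor, so they do not exclude faster methods for smooth problems in low dimension.

**3. Proofs of Proposition 2, Theorems 3 and 4, and Corollary 5.**

3.1. *Auxiliary results.*

LEMMA 9. (i) *If $Uf(x)=E\{\Xi f(X_\ell)\mid X_0=x,Y\}$ and $E\{\Xi^2\mid X\}\le a^2$, then $\overline{Uf}\le aT_\ell\bar f$. In particular, $|\!|\!|U|\!|\!|\le a$.*

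(ii) *If $U=\sum_j\zeta_jU_j$, with orthogonal random variables $\zeta_j$ and deterministic bounded kernels $U_j$, then*

$$|\!|\!|U|\!|\!|^2\le\sum_jE\zeta_j^2\,\|U_j\|^2.$$

*The same holds for a series of iterated Itô integrals, with the sum replaced by the corresponding sums and time integrals.*

PROOF. Part (i) follows from Minkowski's inequality and the fact that $T_\ell$ is a contraction.

For (ii), orthogonality, or the Itô isometry, gives

$$(\overline{Uf})^2=\sum_jE\zeta_j^2\,(\overline{U_jf})^2.$$

Both of our norms satisfy $\|(\sum_jg_j^2)^{1/2}\|^2\le\sum_j\|g_j\|^2$. It remains to check that $\|\overline{U_jf}\|\le\|U_j\|\,\|\bar f\|$. For the supremum norm this is Minkowski's inequality, since $\|U_j\|$ is the supremum of the total variations of the measures $U_j(x,\cdot)$. For $L^2(\lambda)$ it follows from Fubini's theorem, applied to each coordinate of $f$. □

Until the end of Section 3.2, assume that $\varepsilon\le\tau$. Let $Q^\eta$ be the kernel (2) on $[0,\ell]$ with $[s]_\eta$ in place of $[s]_\varepsilon$.

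LEMMA 10. *We have $|\!|\!|Q-Q^\eta|\!|\!|\le c\rho^{1/2}$.*

PROOF. There is nothing to prove if $\eta=\varepsilon$, so suppose that $\eta\le\rho^\kappa$. Expand the exponential in (2) in iterated Itô integrals. For $0<u_1<\dots<u_r<\ell$, the coefficient of $dY^{i_1}_{u_1}\cdots dY^{i_r}_{u_r}$ in $Q$ is

$$T_{s_0}h_{i_1}T_{s_1}\cdots h_{i_r}T_{s_r}.$$

Here $s_0,\dots,s_r$ are the gaps between $0,[u_1]_\varepsilon,\dots,[u_r]_\varepsilon,\ell$, and functions act by multiplication. The coefficient in $Q^\eta$ has the same form, with gaps $s_i'$. The terms with $r=0$ agree.

Both $s_i$ and $s_i'$ are within $\eta$ of the unrounded gap $g_i$. Thus $(\mathrm H_\kappa)$ gives $\|T_{s_i}-T_{s_i'}\|\le\omega(g_i)$, where

$$\omega(g)=2\ \text{ for }g\le2\eta^{1/\kappa},\qquad\omega(g)=2A\eta(g/2)^{-\kappa}\ \text{ otherwise}.$$

Direct integration shows that $\int_0^1\omega^2\le c\eta^{1/\kappa}$. When one gap is fixed, the others range over a set of volume at most $1/(r-1)!$. Replacing one factor at a time and using Lemma 9(ii), we obtain

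$$|\!|\!|Q-Q^\eta|\!|\!|^2\le c\eta^{1/\kappa}\sum_{r\ge1}\frac{(r+1)^2(d\|h\|_\infty^2)^r}{(r-1)!}\le c\rho.\qquad\square$$

For a class $I$, write $|I|=\eta\,\#I$. For a box, put $v(\mathbf I)=\prod_{i\ne*}|I_i|$. A gap vector is determined by its coordinates other than $*$. Hence, for each string,

$$\sum_{\mathbf s\in\mathbf I}E\zeta_{\mathbf a,\mathbf s}^2\le v(\mathbf I).\tag{7}$$

The second estimate below is the source of the threshold $\kappa=2$.

LEMMA 11. *We have*

$$\sum_{\text{not retained}}v\le c(\tau\delta)^2,\qquad\sum_{\text{retained}}\sqrt v\le c\tau^{-1}\rho^{-(\kappa-2)^+/2},\qquad\sum_{\text{retained}}1\le c\tau^{-2}\rho^{1-\kappa}.$$

PROOF. Only classes with $\underline I\le\ell$ occur. Each point $u$ of such a class satisfies $u+\eta\le2(\underline I+\eta)$ and $u\le2\ell$. Therefore

$$\sum_I\frac{|I|}{\underline I+\eta}\le2\sum_{k=0}^{2K}\frac1{k+1}\le c\log(1/\delta).$$

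Fix $r$, the index $*$ and the classes $I_i$, $i\ne*$. At most $r+2$ classes $I_*$ complete these to a box with that index. Indeed, let $J$ be the leftmost such class. The possible values of $s_*$ lie in an interval of length at most $r\underline J^\kappa/R$. From $J$ onward, the least elements of consecutive classes differ by at least $\underline J^\kappa/R$. It follows that

$$\sum_{\text{all boxes}}\frac v\Pi\le c\log^m(1/\delta)\le c\tau^{-1/2}.\tag{8}$$

The first assertion follows, because a box that is not retained has $\Pi<\rho=\tau^3\delta^2$.

Next,

$$|I|\ge\max\{\eta,\underline I^\kappa/R\}\ge2^{-\kappa}(\underline I+\eta)^\kappa/R.$$

Since $R^{-m}=\tau$, this gives $v\ge\tau\Pi^\kappa/c$. A retained box has $\rho\le\Pi\le1$, and so

$$\sqrt v\le\frac v\Pi\,c\tau^{-1/2}\Pi^{1-\kappa/2}\le\frac v\Pi\,c\tau^{-1/2}\rho^{-(\kappa-2)^+/2},\qquad1\le\frac v\Pi\,c\tau^{-1}\rho^{1-\kappa}.$$

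Summing and using (8) proves the other two assertions. □

3.2. *Proof of Proposition 2.* When $\varepsilon>\tau$, we have $\hat Q=Q$ and (6) is immediate. In the remaining case we proceed in four steps.

(a) *Truncation.* Put

$$F_{\mathbf a}(\mathbf s)=T_{s_0}h^{a_1}T_{s_1}\cdots h^{a_r}T_{s_r}.$$

Expand each of the $K$ exponential factors in $Q^\eta$ in Hermite polynomials. The terms of total degree at most $m$ give

$$T_\ell+\sum_{\mathbf a,\mathbf s}\zeta_{\mathbf a,\mathbf s}F_{\mathbf a}(\mathbf s).\tag{9}$$

For a fixed signal path, the rest of the expansion has second moment at most

$$\sum_{j>m}\frac{(\tau\|h\|_\infty^2)^j}{j!}\le c\tau^m\le c(\tau\delta)^2.$$

By Lemma 9(i), the kernel (9) is within $c\tau\delta$ of $Q^\eta$.

Now delete the gap vectors whose boxes are not retained. There are at most $c$ strings, and $\|F_{\mathbf a}\|\le c$. By Lemma 9(ii), (7) and Lemma 11, this deletion costs at most a further $c\tau\delta$.

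(b) *Interpolation.* Differentiating the semigroup identity gives $T_s^{(j)}=(\dot T_{s/j})^j$. Hence $\|T_s^{(j)}\|\le cs^{-\kappa j}$ for $j\le p$.

Fix a retained box. Regard $F_{\mathbf a}$ as a function of $(s_i)_{i\ne*}$ on the product of the convex hulls, with $s_*$ given by (3). If $I_i$ is not a singleton, Leibniz's rule and $s_*\ge\underline I_i/2$ give

$$\|\partial_{s_i}^pF_{\mathbf a}\|\le c\,\underline I_i^{-\kappa p}.$$

The hull of $I_i$ has length at most $\underline I_i^\kappa/R$. The Lagrange remainder formula, applied after any linear functional of norm one, shows that interpolation in $s_i$ has error at most $cR^{-p}$.

The Lagrange polynomials are bounded on their hulls by a constant depending only on $p$. Interpolating one variable at a time, we find that the tensor interpolant $\tilde F_{\mathbf a}$ satisfies

$$\|\tilde F_{\mathbf a}-F_{\mathbf a}\|\le cR^{-p}\le c\delta^2\le c\tau\delta.$$

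There are $\binom Kr$ gap vectors for each $r$, so

$$\sum_{\mathbf a,\mathbf s}E\zeta_{\mathbf a,\mathbf s}^2\le c\tau.\tag{10}$$

Let $\tilde Q$ be (9), restricted to the retained boxes and with $\tilde F_{\mathbf a}$ in place of $F_{\mathbf a}$. Lemma 9(ii), Lemma 10 and step (a) yield

$$|\!|\!|\tilde Q-Q|\!|\!|\le c\tau\delta.\tag{11}$$

The gaps of every word add up to exactly $\ell$. All words can therefore be evaluated on one path, with one endpoint. By the Markov property and (4),

$$\tilde Qf(x)=E\{\tilde Wf(X_\ell)\mid X_0=x,Y\},\qquad\tilde W=1+\sum_w\gamma_w\chi_w(X).$$

(c) *Sampling the words.* Realize the whole signal path independently of $Y$ and of the drawn words; the algorithm reveals only finitely many of its values. Fix this path, and write $\|\cdot\|_q$ for the $L^q$ norm over the remaining randomness.

A polynomial of degree at most $m$ in Gaussian variables has $L^q$ norm at most $(q-1)^{m/2}$ times its $L^2$ norm, for $q\ge2$ ([11], Theorem 5.10). The variable $\tilde W-1$ is a combination of the $\zeta_{\mathbf a,\mathbf s}$ with coefficients bounded by $c$. It is thus centered, and (10) gives

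$$\|\tilde W-1\|_q\le c_q\tau^{1/2}.$$

Similarly, (7) gives $\|\gamma_w\|_q\le c_q\sqrt{v(\mathbf I)}$. Each box carries at most $c$ words, so Lemma 11 implies

$$\|S\|_q\le c_q\tau^{-1}\rho^{-(\kappa-2)^+/2}.$$

Given $Y$, the variable $W'-1$ is an average of $B$ independent variables that are bounded by $cS$ and have mean $\tilde W-1$. Hoeffding's inequality and the choice of $B$ give

$$\|W'-\tilde W\|_q\le c_q\|S\|_qB^{-1/2}\le c_q\tau^{1/2}.$$

Consequently $\|W'-1\|_q\le c_q\tau^{1/2}$ for every $q\ge2$. By (5),

$$0\le W-W'\le|W'-1|\,1_{\{|W'-1|>1/2\}}\le2^{m-1}|W'-1|^m.$$

Hence $\|W-W'\|_2\le c\tau^{m/2}\le c\tau\delta$. This proves the last two estimates in (6). By Lemma 9(i) it also gives $|\!|\!|\hat Q-\tilde Q|\!|\!|\le c\tau\delta$, and the first estimate follows from (11).

(d) *Computing the coefficients.* The number of words is bounded by Lemma 11. For a given word, put $g_i=1_{I_i}L_{I_i,j_i}$ for $i\ne*$, and $g_*=1_{I_*}$. For $1\le k\le K$, define

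$$G_0(k)=g_0(k\eta),\qquad G_i(k)=\sum_{k'=1}^kG_{i-1}(k')H_{a_i}(\Delta_{k'})\,g_i((k-k')\eta).$$

Then $\gamma_w=G_r(K)$. These are at most $m$ convolutions, which the fast Fourier transform evaluates in $cK\log(2K)$ operations.

To list the retained boxes, choose the classes $I_i$, $i\ne*$, one at a time. Abandon a choice as soon as the partial product in $\Pi$ falls below $\rho$. The proof of Lemma 11 bounds the number of surviving partial choices by $c\tau^{-2}\rho^{1-\kappa}$, and each has at most $K+1$ extensions. A product of classes with $\underline I_0,\dots,\underline I_{r-1}>0$ is a box exactly when

$$\sum_i\min I_i\le\ell\le\sum_i\max I_i.$$

Listing the words is therefore within the stated cost. □

3.3. *Proof of Theorem 3.* For (i), we may suppose that $(1+t)\delta\le1$, since the error never exceeds $2$. The identity

$$(\mu_t1)(\pi_t^n\varphi-\pi_t\varphi)=(\nu_N\varphi-\mu_t\varphi)-(\nu_N1-\mu_t1)\,\pi_t^n\varphi$$

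and the change of measure give

$$E^0|\pi_t^n\varphi-\pi_t\varphi|\le E|\nu_N\varphi-\mu_t\varphi|+E|\nu_N1-\mu_t1|.$$

It suffices to estimate the first term on the right, as the second is a special case.

Let block $b$ end at time $\vartheta_b$, with kernels $Q_b$ and $\hat Q_b$, and put $\psi_b=Q_{\vartheta_b,t}\varphi$. Then

$$\nu_N\varphi-\mu_t\varphi=\sum_{b=1}^N(\nu_b-\nu_{b-1}\hat Q_b)\psi_b+\sum_{b=1}^N\nu_{b-1}(\hat Q_b-Q_b)\psi_b.\tag{12}$$

Under $P$, the data in different blocks are independent. Since $N\tau\delta\le c$, iterating the second estimate in (6) gives

$$E\,\nu_bg\le(1+c\tau\delta)^b\mu_0T_{\vartheta_b}g\le c\|g\|\tag{13}$$

for deterministic $g\ge0$.

Let $\mathcal G_b$ be a $\sigma$-field, to be chosen below, generated by increments of $Y$ after time $\vartheta_b$. Let $M_b$ be a $\mathcal G_b$-measurable bound such that

$$E\{|\psi_b(x)|^2\mid\mathcal G_b\}\le M_b^2\quad\text{for all }x.$$

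Given $Y$ and $\nu_{b-1}$, the first summand in (12) is $\nu_{b-1}1$ times an average of $n$ independent centered variables. Also, $\psi_b$ is independent of everything generated up to the end of block $b$. By (6), the second moment of this summand, given $\nu_{b-1}$ and $\mathcal G_b$, is at most $c(\nu_{b-1}1)^2M_b^2/n$. By (13) and the choice of $n$, its mean absolute value is at most $c\tau\delta\,EM_b$.

For the second summand, put

$$g(x)=E\{|(\hat Q_b-Q_b)\psi_b(x)|^2\mid\mathcal G_b\}^{1/2}.$$

Proposition 2, applied conditionally on $\mathcal G_b$, gives $\|g\|\le c\tau\delta M_b$. The measure $\nu_{b-1}$ is independent of the data in block $b$ and later. Hence (13) yields

$$E|\nu_{b-1}(\hat Q_b-Q_b)\psi_b|\le E\,\nu_{b-1}g\le c\tau\delta\,EM_b.$$

Summing over the blocks, we obtain

$$E|\nu_N\varphi-\mu_t\varphi|\le c(1+t)\,\delta\,\max_bEM_b.$$

With $\mathcal G_b$ trivial, Lemma 9(i) allows $M_b=\exp((t-\vartheta_b)\|h\|_\infty^2/2)$. This proves the first bound in (i).

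Now suppose that $T_1(x,\cdot)\le D\lambda_0$. Keep the preceding choice when $t-\vartheta_b\le2$. Otherwise, choose an observation time $u\in[\vartheta_b+1,\vartheta_b+2]$, and let $\mathcal G_b$ be generated by the increments after $u$. Since $T_{u-\vartheta_b}(x,\cdot)\le D\lambda_0$, Lemma 9(i) allows

$$M_b=e^{\|h\|_\infty^2}D\,\lambda_0Q_{u,t}1.$$

As $EQ_{u,t}1=1$, we get $EM_b\le cD$. This completes the proof of (i).

Each particle makes at most $cB$ calls per block. The total number of calls is therefore at most

$$cNnB\le c(1+t)\,\delta^{-2-2(\kappa-2)^+}\tau^{-6-3(\kappa-2)^+}\le c(1+t)\,\delta^{-\max\{2,2\kappa-2\}}\tau^{-6\kappa}.$$

Drawing the words and parents and sorting the times require at most a further factor $c\log(1/\delta)\le c\tau^{-1}$ in operations. By Proposition 2 and $K\le2\tau\rho^{-\kappa}$, computing the coefficients costs at most

$$c(1+t)\tau^{-2}\rho^{1-2\kappa}\log(1/\delta)\le c(1+t)\,\delta^{2-4\kappa}\tau^{-6\kappa}.$$

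Since $\tau^{-7\kappa}=\delta^{-\theta}$, this proves (ii).

Finally, the number of coefficients is at most

$$cN\tau^{-2}\rho^{1-\kappa}\le c(1+t)\,\delta^{2-2\kappa}\tau^{-3\kappa}.$$

When $\varepsilon>\tau$, the observations themselves consist of at most $dt/\tau$ numbers. This proves (iii). □

3.4. *Proof of Theorem 4.* All three bounds come from one construction. Let $X_u=(\xi,\iota,Z_u)$, where $\xi$ is uniform on $\{0,1\}$, $\iota$ is uniform on $[0,1)$, $Z$ is Markov, and the three are independent. Take $\varphi=\xi$.

Suppose that there are disjoint Borel sets $J_1,\dots,J_M$ and numbers $a,s,c_0\in(0,1]$ such that

$$a^2\varepsilon\,\#\Big\{k\ge1:t_k\le t,\ Z_{t_k}\in\bigcup_jJ_j\Big\}\le2s\quad\text{almost surely},\tag{14}$$

$$\sigma_j^2:=a^2\varepsilon\sum_{0<t_k\le t}P(Z_{t_k}\in J_j)^2\ge\frac{c_0s}M\quad\text{for every }j.\tag{15}$$

We first show that there are constants $s_0\in(0,1/2]$ and $c_2,c_3>0$, depending only on $c_0$, such that

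$$q\ge c_3Ms\,\delta^{-2}\qquad\text{whenever }4\delta^2/c_2^2\le s\le s_0.\tag{16}$$

(a) *A random sensor.* Fix an integer $L\ge1$. Let $\omega_{ij}$, $i\le L$, $j\le M$, be independent uniform signs, independent of $Y$ under $P$. Put

$$h(\xi,\iota,z)=a\xi\omega_{ij}\quad\text{if }\iota\in[(i-1)/L,i/L)\text{ and }z\in J_j,$$

and $h=0$ elsewhere. One evaluation of $h$ reveals at most one sign.

Let $\Lambda_i$ be the likelihood ratio of the observations given that $\xi=1$ and that $\iota$ lies in the $i$th interval. With $\Lambda=L^{-1}\sum_i\Lambda_i$, we have

$$\pi_t\varphi=\frac\Lambda{1+\Lambda},\qquad\mu_t1=\frac{1+\Lambda}2\ge\frac12.$$

Separating the linear term of the exponential in (2) gives

$$\Lambda_i=1+\sum_j\omega_{ij}z_j+r_i,\qquad z_j=a\sum_{0<t_k\le t}P(Z_{t_k}\in J_j)(Y_{t_k}-Y_{t_{k-1}}).$$

Under $P$, $z_j$ is $N(0,\sigma_j^2)$. By (14) and Jensen's inequality,

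$$Er_i^2\le e^{2s}-1-2s,\qquad E(\Lambda-1)^2\le e^{2s}-1.$$

Given $Y$, the $r_i$ are independent and identically distributed. Consequently

$$\Lambda=1+E\{r_1\mid Y\}+\frac1L\sum_{i,j}\omega_{ij}z_j+\mathcal E,\qquad E\mathcal E^2\le\frac{5s^2}L.\tag{17}$$

(b) *The signs that are not revealed.* Suppose that $q\le LM/8$. Each event $\{|z_j|\ge\sigma_j/2\}$ has probability greater than $3/5$. By Markov's inequality, with probability at least $2/5$ at least $M/4$ of these events occur. In that case, at least $LM/8$ pairs $(i,j)$ with $|z_j|\ge\sigma_j/2$ remain unrevealed.

Condition on $Y$, on the randomness of the algorithm and on the answers it has received. The unrevealed signs are still independent and uniform. On the event just described, (15) shows that their contribution $\mathcal R$ to the sum in (17) has variance

$$\sigma^2\ge\frac{c_0s}{32L}.$$

Its fourth moment is at most $3\sigma^4$. By the Paley–Zygmund inequality and symmetry, $|\mathcal R-y|\ge\sigma/2$ with conditional probability at least $3/32$, for every real $y$.

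Put $c_1=\frac14(c_0/32)^{1/2}$. By Chebyshev's inequality, we can choose $s_0$ so that, for $s\le s_0$, each of the events

$$\{|\mathcal E|>c_1\sqrt{s/L}\},\qquad\{|\Lambda-1|>1/2\}$$

has probability at most $1/160$. Thus any estimate $\hat\Lambda$ produced by the algorithm satisfies

$$P\big(|\hat\Lambda-\Lambda|\ge c_1\sqrt{s/L},\ \ \tfrac12\le\Lambda\le\tfrac32\big)\ge\frac25\cdot\frac3{32}-\frac2{160}=\frac1{40}.$$

Given an estimate of $\pi_t\varphi$, project it onto $[1/3,3/5]$ and write the result as $\hat\Lambda/(1+\hat\Lambda)$. The derivative of $x/(1+x)$ is at least $4/25$ on $[1/2,3/2]$, and $\mu_t1\ge1/2$. The mean error under $P^0$, averaged over $\omega$, is therefore at least $c_2\sqrt{s/L}$, where $c_2=c_1/500$.

Choose $L=\lfloor c_2^2s/(4\delta^2)\rfloor\ge1$. The error then exceeds $\delta$ for some $\omega$. Hence $q>LM/8$, which proves (16).

(c) *The three signals.* For (i), let $Z$ be constant, so that $T_t$ is the identity. Take $M=1$, let $J_1$ be the whole space, and put $a^2=s=s_0$. Then (14) and (15) hold with $c_0=1/2$.

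For (iii), let $Z_u=u$. Take $a=1$, $s=s_0$, $M=\lfloor s_0/\varepsilon\rfloor$ and $J_j=\{t_j\}$. Again (14) and (15) hold with $c_0=1/2$. In both cases (16) gives the assertion.

For (ii), let $Z_u=u+\Sigma_u$, where $\Sigma$ is a stable subordinator of index $1/\kappa$ started at $0$. By the proof of Lemma 1, $(\mathrm H_\kappa)$ holds in the supremum norm, and the constant coordinates do not affect it. For $s\le1/2$ with $\varepsilon\le s^\kappa/4$, take

$$a=1,\qquad M=\lfloor s^{1-\kappa}\rfloor,\qquad J_j=[js^\kappa,(j+1)s^\kappa).$$

Since $Z$ increases by at least $\varepsilon$ between observations, (14) holds. At least $s^\kappa/(4\varepsilon)$ observation times lie in $[js^\kappa,(j+\frac12)s^\kappa]$. At each of them,

$$P(Z_{t_k}\in J_j)\ge P(\Sigma_{2s}<s^\kappa/2)=P(\Sigma_1<2^{-\kappa-1})>0.$$

So (15) holds with $c_0$ depending only on $\kappa$. For small $\delta$ and $\varepsilon$, we may apply (16) with

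$$s=\max\{4\delta^2/c_2^2,\ (4\varepsilon)^{1/\kappa}\}.$$

This gives $q\ge cs^{2-\kappa}\delta^{-2}$, which is (ii). □

3.5. *Proof of Corollary 5.* Parts (i) and (ii) follow from Lemma 1 and Theorem 3, after dividing $\delta$ by a constant. When $\alpha=1$, take $\kappa$ sufficiently close to $1$.

For (iii), divide any transition longer than $\tau$ into pieces of length at most $\tau$. The algorithm then requests $O(\delta^{-3})$ transitions. Apply Lemma 12 of the Appendix with $\tau^{k/2}\le\delta^4$ and $O(\log(1/\delta))$ trials. Each transition is simulated within total variation distance $O(\delta^4)$, at logarithmic cost. The exact and approximate algorithms can thus be coupled to agree with probability $1-O(\delta)$. The logarithm is absorbed by decreasing $\theta$. □

## APPENDIX: PROOF OF LEMMA 1 AND SIMULATION OF DIFFUSIONS

The facts in this section are of a standard kind. Their constants may depend on the signal.

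PROOF OF LEMMA 1. (i) The semigroup is self-adjoint and strongly continuous on $L^2(\lambda)$. The spectral theorem gives

$$\|\dot T_t\|\le\sup_{z\ge0}ze^{-tz}=\frac1{et}.$$

(ii) We use the supremum norm and work in the linear span of the support of the spectral measure. There the increment over time $t$ has a density $p_t$, which is a translate of $p_1$ dilated by $t^{1/\alpha}$.

Separating the jumps larger than $1$ shows that $p_1$ is the convolution of a probability measure with a Schwartz density. Indeed, the characteristic exponent of the remaining part has polynomially bounded derivatives, and its real part is at most $C-|y|^\alpha/C$. Hence $\|\nabla^jp_t\|_{L^1}\le Ct^{-j/\alpha}$ for $j=1,2$.

Let $\mathcal L$ be the generator. For $\alpha<2$, split its jumps at size $r=t^{1/\alpha}$. Taylor's formula gives

$$\|\mathcal L^*p_t\|_{L^1}\le C\big(r^{-\alpha}+r^{2-\alpha}\|\nabla^2p_t\|_{L^1}+b_r\|\nabla p_t\|_{L^1}\big),$$

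where the compensating drift has size $b_r\le Cr^{1-\alpha}$ if $\alpha\ne1$, and $b_r\le C(1+|\log r|)$ if $\alpha=1$. For $\alpha=2$, only the middle term occurs. The resulting bounds are $C/t$ for $\alpha\neq1$ and $C(1+|\log t|)/t$ for $\alpha=1$. An added drift contributes $Ct^{-1/\alpha}$. Finally,

$$p_{t+u}-p_t=\int_0^u(\mathcal L^*p_t)*p_s\,ds,$$

and the integrand is continuous in $L^1$. Thus $T_t$ is differentiable in norm, with the asserted bounds.

(iii) The transition density satisfies the Gaussian estimates

$$|\nabla_x^jp_t(x,y)|\le C_jt^{-(d_1+j)/2}e^{-|x-y|^2/(C_jt)},\qquad t\le1;$$

see [7], Chapter 9. By the backward equation, $\int|\partial_t^jp_t(x,y)|\,dy\le Ct^{-j}$ for $j=1,2$, uniformly in $x$. This gives $(\mathrm H_1)$ in the supremum norm. □

LEMMA 12. *Consider a diffusion as in Lemma 1(iii), and fix $k\ge2$. For all sufficiently small $s$, all $x$ and all integers $J\ge1$, one can sample within total variation distance $C_ks^{k/2}+(2/3)^J$ of $T_s(x,\cdot)$. The cost is $C_kJ$ operations and evaluations of the coefficients and their derivatives.*

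PROOF. Translate $x$ to $0$. Let $a$ be the diffusion matrix there, and let $g_s$ be the $N(0,sa)$ density. Taylor expansion of the coefficients writes $\mathcal L^*$ as $\sum_{i<k}\mathcal L_i^*$ plus a remainder, where $\mathcal L_i^*$ has polynomial coefficients and is homogeneous of degree $i-2$. For a polynomial $q$,

$$(\partial_s-\mathcal L_0^*)\big[s^{j/2}q(z/\sqrt s)g_s(z)\big]=\tfrac12s^{j/2-1}\big((j+\mathcal N)q\big)(z/\sqrt s)\,g_s(z),$$

where $\mathcal N=y\cdot\nabla-\sum a_{il}\partial_i\partial_l$. On polynomials, $\mathcal N$ is triangular with nonnegative eigenvalues, so $j+\mathcal N$ is invertible for $j\ge1$.

We can therefore choose polynomials $q_0=1,q_1,\dots,q_{k-1}$ recursively to cancel all terms of order less than $s^{k/2-1}$. With $\Psi_s(z)=\sum_{j<k}s^{j/2}q_j(z/\sqrt s)$, this gives

$$\|(\partial_s-\mathcal L^*)(\Psi_sg_s)\|_{L^1}\le C_ks^{k/2-1}.$$

The coefficients of the $q_j$ are bounded uniformly in $x$ and are computed from finitely many derivatives at $x$. Since $\Psi_sg_s\to\delta_0$ as $s\to0$, Duhamel's formula yields

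$$\|\Psi_sg_s-p_s(0,\cdot)\|_{L^1}\le C_ks^{k/2}.$$

Replacing $\Psi_s$ by $\min\{2,\Psi_s^+\}$ adds an error of at most $\int|\Psi_s-1|^kg_s\le C_ks^{k/2}$.

Now propose from $g_s$ and accept with probability $\frac12\min\{2,\Psi_s^+\}$. For small $s$, each trial succeeds with probability at least $1/3$. Stopping after $J$ trials proves the lemma. □
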